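\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}

\title{Regular classes of heaps: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Green's characterization and classification of regular classes of heaps. The classification includes Fan's theorem for types $D_n$ and $E_n$, which we reduce to the case of a path by unfolding one arm of the graph.
\end{abstract}

\maketitle

\section*{Introduction}

A class of heaps is called regular if each of its fully commutative heaps (property P2) can be dismantled to a trivial heap (property P1). Green introduced this notion in \cite{G1}, building on work of Fan \cite{F2} and Stembridge \cite{St}, and proved two theorems about it in \cite{G2}. One expresses regularity in terms of linear algebra and of generalized Temperley--Lieb algebras. The other lists the finite concurrency graphs of regular classes. The list was extended to arbitrary Coxeter graphs in \cite{G3}, and the irreducible elements in several affine types are described in \cite{BCS,E}.

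The classification in \cite{G2} takes four of its five infinite families from Fan \cite[Lemma 4.3.1]{F2} and Fan--Green \cite[Proposition 3.1.2]{FG}; we cite those two papers as they are reported in \cite{G2}. It then treats $\widetilde E_6$ separately, and excludes the remaining graphs by eight constructions. The characterization depends on the homological lemmas of \cite{G1} and on a study of how the double of a heap changes as the heap is dismantled.

Here both theorems (Theorem \ref{char}, proved in \S2, and Theorem \ref{class}, proved in \S3) are derived in full from the definitions. The only results we quote are the standard correspondence between heaps and words, and Newman's lemma on rewriting. There are three main simplifications.

\begin{enumerate}
\item Types $D_n$, $E_n$ and $\widetilde E_6$ are handled together. We cut a shortest counterexample at the occurrences of the branch point. Every segment meets at least two of the three arms, and this forces one arm to meet every segment. Reflecting that arm gives a counterexample on a path, which is impossible.
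\item Five of the eight constructions in \cite{G2} are cases of a single one, a walk with a fork at each end.
\item In the characterization, the study of doubles is replaced by one identity: dismantling $v$ from the left does not change the element $v^*v$ of the algebra, where $v^*$ is the reverse of $v$.
\end{enumerate}

The remaining steps are condensed versions of known arguments, and are credited where they occur.

\section{Preliminaries}

\subsection{Heaps as words}

Let $P$ be a set with a reflexive symmetric relation $\C$. We write $s\sim t$, and call $s$ and $t$ \emph{neighbours}, if $s\ne t$ and $s\,\C\,t$. This defines the \emph{concurrency graph} $\Gamma$ on $P$. For words in the alphabet $P$, write $w\equiv w'$ if $w'$ is obtained from $w$ by repeatedly exchanging two successive letters that are not neighbours.

The \emph{heap} of a word is its set of positions, labelled by their letters. Its order is generated by putting $x<y$ whenever $x$ is to the left of $y$ and their letters are equal or neighbours. This identifies the $\equiv$-classes of words with the set $H(P,\C)$ of heaps \cite[Proposition 3.4]{V}. Deleting a vertex of a heap corresponds to deleting one letter of a word. All the notions defined in \S1 depend only on the $\equiv$-class.

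A word is \emph{trivial} if its heap is an antichain, that is, if its letters are distinct and no two are neighbours. The reverse of $w$ is denoted by $w^*$.

The \emph{layers} $T_1,\dots,T_\ell$ of $w$ are defined by letting $T_1$ be the set of minimal vertices, $T_2$ the set of minimal vertices of what remains, and so on \cite{CF}. We regard a layer both as a set of letters and as a trivial word. Then $w\equiv T_1\cdots T_\ell$, and each letter of $T_{i+1}$ lies in $T_i$ or has a neighbour there.

\subsection{Regular classes and rigid words}

\begin{definition}
An \emph{edge} of a word is a pair of consecutive occurrences of the same letter $s$. Its \emph{boundary} is the set of occurrences of neighbours of $s$ between its two ends. An edge is \emph{short} if its boundary has at most one element. A word has \emph{property P2} if it has no short edge.
\end{definition}

In \cite{G2}, P2 means that no convex chain of two or three vertices has equal labels at its ends. The two definitions agree. Indeed, the open interval of the heap between the ends of an edge contains the boundary, and its minimal and maximal elements belong to the boundary. So the interval has at most one element exactly when the edge is short. The formulation by counting neighbours is Fan's \cite[\S2]{F2}.

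\begin{definition}
A \emph{left reduction} replaces $w\equiv stv$, where $s\sim t$, by $tv$. A \emph{right reduction} replaces $w\equiv vts$, where $s\sim t$, by $vt$. A word has \emph{property P1} if some sequence of reductions makes it trivial. If P2 implies P1, then $H(P,\C)$ is \emph{regular} and $\Gamma$ has \emph{property R}.
\end{definition}

A left reduction thus removes a minimal vertex so as to expose a new minimal vertex with a different label. This is the relation $\prec^-$ of \cite{G2}, and right reductions give $\prec^+$.

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] Let $s\sim t$. Then $w\equiv stv$ for some $v$ if and only if $t$ occurs in $w$, the first $t$ is preceded by exactly one occurrence of a neighbour of $t$, and this occurrence is an $s$ preceded by no neighbour of $s$.
\item[(ii)] Let $w$ have P2. Then successive layers have no letter in common, and $w$ has a left reduction if and only if some letter of $T_2$ has exactly one neighbour in $T_1$.
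\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (i) says that the first $s$ can be commuted to the front, and then the first $t$ to the second place. Equivalently, this $s$ lies in $T_1$ and is the only vertex below this $t$. A letter common to two successive layers would give an edge with empty boundary, and (ii) follows.
\end{proof}

\begin{definition}
A word is \emph{rigid} if it is nontrivial, has P2, and has no left or right reduction.
\end{definition}

The reverse of a rigid word is rigid. By Lemma \ref{test}(ii), every letter in the second layer of a rigid word has at least two neighbours in the first.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item[(i)] $H(P,\C)$ is regular if and only if there is no rigid word.
\item[(ii)] If $w\equiv uv$ is a shortest rigid word and $u$ is nonempty, then $v$ can be made trivial by left reductions alone.
\end{enumerate}
\end{lemma}

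\begin{proof}
Factors of words with P2 have P2. Hence reducing a word with P2 for as long as possible gives a trivial or a rigid word, and (i) follows. In (ii), $v$ has no right reduction because $w$ has none, and $v$ is not rigid. So $v$ is trivial or has a left reduction, and we may repeat the argument.
\end{proof}

\subsection{Acyclic heaps}

Fix a field $k$. Let $\partial_w$ be the $k$-linear map from the span of the edges of $w$ to the span of its positions that sends an edge to the sum of its boundary. Put $h(w)=\dim\ker\partial_w$, and note that $h(w^*)=h(w)$.

\begin{definition}
A word $w$ is \emph{acyclic} if $h(w)=0$. It is \emph{strongly acyclic} if it is acyclic and remains so when any one letter is deleted.
\end{definition}

The next lemma is due to Green \cite[\S\S2.2--2.3]{G1}. We prove it by elimination.

\begin{lemma}\label{h}
Let $u,v$ be words and let $s$ be a letter. Then
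\begin{enumerate}
\item[(i)] $h(ussv)=h(usv)+1$;
\item[(ii)] $h(ustsv)=h(usv)$ if $s\sim t$;
\item[(iii)] $h(stv)=h(tv)$ if $s\sim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel is the solution space of a system with one unknown $\lambda_e$ for each edge and one equation for each position $y$. The equation says that $\sum\lambda_e=0$, summed over the edges whose boundary contains $y$.

In (i), the unknown of the displayed edge occurs in no equation, and the equations at its two ends coincide. Dropping this unknown and the repeated equation leaves the system for $usv$.

In (ii), the unknown of the displayed edge occurs only in the equation at the displayed $t$, so we may drop both. Let $\lambda^-$ and $\lambda^+$ be the unknowns of the edges that end and begin at this $t$, with a missing edge contributing $0$. The equations at the two letters $s$ are $\sigma+\lambda^-=0$ and $\sigma+\lambda^+=0$, where $\sigma$ comes from edges that enclose the whole factor $sts$. They force $\lambda^-=\lambda^+$, and substituting this leaves the system for $usv$.

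An edge of a factor of a word is an edge of the whole word, with the same boundary. Hence $h(tv)\le h(stv)\le h(tstv)=h(tv)$, which proves (iii).
\end{proof}

\subsection{The algebra $TL(P,\C)$}

Let $\A=\mathbb Z[\xi,\xi^{-1}]$ and $\delta=\xi+\xi^{-1}$.

\begin{definition}
The unital $\A$-algebra $TL(P,\C)$ has generating set $P$ and relations $ss=\delta s$, $sts=s$ for $s\sim t$, and $st=ts$ for $s\not\sim t$.
\end{definition}

To \emph{contract} a short edge, delete its boundary and one of its ends, and multiply by $\delta$ if the boundary was empty. The two ends can be commuted inwards to form a factor $ss$ or $sts$. So the choice of end does not affect the resulting heap, and contraction is an equality in $TL(P,\C)$. Contracting repeatedly and using Lemma \ref{h}, we obtain for each word $w$ an integer $m\ge0$ and a word $g$ with P2 such that
\begin{equation}\label{nf}
w=\delta^m g\ \text{ in } TL(P,\C),\qquad h(w)=m+h(g).
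\end{equation}

The following standard fact holds for every graph (see \cite{F1,Gra} and \cite[Proposition 3.2.2]{G1}). It is needed to state the first theorem, and we include a proof for completeness.

\begin{proposition}\label{basis}
The heaps with P2 form an $\A$-basis of $TL(P,\C)$, called the monomial basis.
\end{proposition}

\begin{proof}
They span by \eqref{nf}. It suffices to show that the end result $\delta^m g$ of contracting $w$ is unique, because $w\mapsto\delta^m g$ then induces a linear map from $TL(P,\C)$ to the free module on the heaps with P2. Newman's lemma \cite{N} says that a terminating rewriting process has unique end results if any two first steps can be continued to a common result. So consider two distinct short edges.

If an end of one lies in the boundary of the other, their four ends read $stst$ for some $s\sim t$. Either contraction can then be made by deleting the middle two. If they have the same nonempty boundary, contracting them in either order deletes that boundary and one end of each, and gives one factor $\delta$. Otherwise, contracting one leaves the other and its boundary intact, provided that we keep any common end. The two contractions then commute.
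\end{proof}

\subsection{Statement of main results}

\begin{theorem}[Green \cite{G2}]\label{char}
For any $P$ and $\C$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H(P,\C)$ is regular;
\item[(ii)] all heaps with P2 are strongly acyclic;
\item[(ii$'$)] a heap has P2 if and only if it is strongly acyclic;
\item[(iii)] deleting any vertex from a heap with P2 gives a heap that equals, in $TL(P,\C)$, a heap with P2;
\item[(iii$'$)] deleting any letter from a monomial basis element gives a word that equals, in $TL(P,\C)$, a monomial basis element.
\end{enumerate}
\end{theorem}

For $1\le p\le q\le r$, let $\Gamma(p,q,r)$ be the tree consisting of a vertex $c$ and three paths, the \emph{arms}, each joined to $c$ at one end. The arms have \emph{lengths} (numbers of vertices) $p$, $q$ and $r$.

\begin{theorem}[Green \cite{G2}]\label{class}
Let $P$ be finite. Then $H(P,\C)$ is regular if and only if every connected component of $\Gamma$ is a complete graph, a path (type $A_n$), a cycle of odd length $n$ (type $\widetilde A_{n-1}$), or one of the trees
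\begin{gather*}
D_n=\Gamma(1,1,n-3)\quad(n\ge4),\qquad E_n=\Gamma(1,2,n-4)\quad(n\ge6),\\
\widetilde E_6=\Gamma(2,2,2).
\end{gather*}
\end{theorem}

\section{Characterization of regular classes}

\subsection{Deleting a letter}

The induction below is a shortened form of the one in \cite[Theorem 2.4.2]{G1}.

\begin{lemma}\label{strong}
In a regular class, every word with P2 is strongly acyclic.
\end{lemma}

\begin{proof}
Trivial words have no edges, and reductions preserve $h$ by Lemma \ref{h}(iii). So every word $w$ with P2 is acyclic. We treat deletions by induction on the length of $w$. The trivial case is clear, so up to reversal we may assume that $w=stv$ with $s\sim t$.

Deleting $s$ leaves a word with P2. Deleting a letter of $v$ leaves a word $stv'$, and $h(stv')=h(tv')=0$ by induction. Deleting $t$ leaves $sv$, and we may assume that $sv$ has a short edge. This edge starts at the initial $s$, because $v$ has P2. Its boundary is nonempty, because it is not short in $w$. Thus $v=v_1t'v_2sv_3$, where $t'\sim s$ and $v_1v_2$ contains no neighbour of $s$. By Lemma \ref{h}(ii),
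\[
h(sv)=h(v_1\,st's\,v_2v_3)=h(v_1v_2sv_3).
\]
The last word is $v$ with one letter deleted, so it is acyclic by induction.
\end{proof}

\subsection{Doubles}

The word $u^*Tu$ in the next lemma is Green's double, and the first paragraph of the proof follows \cite[Lemma 2.3.1]{G2}.

\begin{lemma}\label{double}
If there is a rigid word, then condition (iii) of Theorem \ref{char} fails.
\end{lemma}

\begin{proof}
Let $w=Tu$ be a shortest rigid word, with first layer $T$. Suppose it has $\mu=|T|$ minimal and $\nu$ maximal vertices. Replacing $w$ by $w^*$ if necessary, we may assume that $\mu\le\nu$. We claim that $u^*Tu$ has P2. An edge inside $Tu$ or $u^*T$ is not short. Any other edge joins the first occurrence in $u$ of a letter $s\notin T$ to its mirror image. If a neighbour precedes this $s$ in $u$, then that neighbour and its mirror image both lie in the boundary. If not, then $s$ lies in the second layer of $w$, and so has two neighbours in $T$. This proves the claim.

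Choose a vertex $a$ of $T$ that is not maximal in $w$. Write $T\equiv aT'$ and $v=T'u$. By Lemma \ref{rigid}(ii), left reductions turn $v$ into a trivial word $R$. Each vertex removed on the way from $w$ to $R$ is minimal and not maximal, so $R$ consists of the $\nu$ maximal vertices of $w$. For any word $z$ and any $s\sim t$, we have in $TL(P,\C)$
\[
(stz)^*(stz)=z^*\,tsst\,z=\delta\,z^*tz=(tz)^*(tz).
\]
Applying this to each reduction gives
\[
\delta^{\mu-1}\,u^*T'u=v^*v=R^*R=\delta^{\nu}R.
\]
Since $\mu-1<\nu$, Proposition \ref{basis} shows that $u^*T'u$ is not equal to a basis element. But it is obtained from $u^*Tu$ by deleting one letter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Lemma \ref{strong} gives (i)$\Rightarrow$(ii). An acyclic word has $m=0$ in \eqref{nf}, which gives (ii)$\Rightarrow$(iii). Lemmas \ref{rigid}(i) and \ref{double} give (iii)$\Rightarrow$(i).

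Condition (iii$'$) restates (iii). Finally, if a word has a short edge, then deleting at most one letter gives an edge in the kernel of $\partial$. So strongly acyclic words always have P2, and (ii) is equivalent to (ii$'$).
\end{proof}

\section{Classification of regular classes}

This section uses no results from outside \S\S1.1--1.2. By Lemma \ref{rigid}(i), we must decide which finite graphs carry a rigid word.

\subsection{Subgraphs and components}

\begin{lemma}\label{sub}
Property R passes to induced subgraphs. A graph has property R if all its components do.
\end{lemma}

\begin{proof}
Whether a word is rigid depends only on the subgraph induced by its letters. Moreover, a word is equivalent to the product, in any order, of its subwords on the components. If the word is rigid, then one of these subwords is nontrivial. That subword can be placed first or last, so it is rigid too.
\end{proof}

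\subsection{Graphs with property R}

A complete graph has property R, because a nontrivial word with P2 on such a graph begins with two distinct letters, which are neighbours. For paths and odd cycles, we observe that the argument given for $\widetilde E_6$ in \cite[Lemma 3.2.5]{G2} needs only the absence of even cycles.

\begin{lemma}\label{layer}
Suppose that $\Gamma$ has no even cycle, and let $w$ be a shortest rigid word. Then the second layer of $w$ contains a letter of degree at least $3$ in $\Gamma$. In particular, paths and odd cycles have property R.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_\ell$ be the layers, so that $\ell\ge2$. Each letter of $T_2$ has at least two neighbours in $T_1$. If $\ell=2$, then no letter of $T_1$ has exactly one neighbour in $T_2$, as this would give a right reduction. So $T_2$ and its neighbours in $T_1$ span a finite bipartite graph of minimum degree at least $2$. Such a graph contains an even cycle. Hence $\ell\ge3$.

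By Lemma \ref{rigid}(ii), $T_2\cdots T_\ell$ has a left reduction. So some $t\in T_3$ has exactly one neighbour $s$ in $T_2$. We have $t\notin T_1$, since otherwise there would be a short edge. Thus $s$ has the neighbour $t$ in addition to its two neighbours in $T_1$.
\end{proof}

Now suppose that $w$ is a shortest rigid word on $\Gamma(p,q,r)$. By Lemma \ref{layer}, the branch point $c$ occurs in the second layer of $w$, and also in that of $w^*$. Write
\[
w=w_0\,c\,w_1\,c\cdots c\,w_m\qquad(m\ge1),
\]
where no $w_i$ contains $c$. Let $S_i$ be the set of neighbours of $c$ that occur in $w_i$. The sequence $S_0,\dots,S_m$ depends only on the heap of $w$, and reversing $w$ reverses it.

\begin{lemma}\label{arms}
Let $a_1,\dots,a_n$ be any one of the arms, numbered outwards from $a_0=c$.
\begin{enumerate}
\item[(i)] The letter $a_1$ occurs at most once in each $w_i$, and $|S_i|\ge2$ for all $i$.
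\item[(ii)] If $a_1$ lies in two successive sets $S_i$, then $n\ge2$. If it lies in three successive sets, then $n\ge3$.
\item[(iii)] If $a_1\in S_0\cap S_1$ or $a_1\in S_{m-1}\cap S_m$, then $n\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use a familiar induction (compare \cite[\S4]{St}) to show that, for $j=n,n-1,\dots,1$, every edge with letter $a_j$ encloses an $a_{j-1}$. If it did not, then by P2 it would enclose two letters $a_{j+1}$, with no $a_j$ between them. This is impossible for $j=n$, and contradicts the inductive hypothesis for $j<n$.

The case $j=1$ is the first assertion. It holds for all three arms, so P2 gives $|S_i|\ge2$ for $0<i<m$. The first $c$ lies in the second layer, so $S_0$ is the set of its neighbours in the first layer. Hence $|S_0|\ge2$, and by reversal $|S_m|\ge2$.

(ii) The letters $a_1$ in two successive segments form an edge that encloses only one $c$. It must therefore enclose an $a_2$. With three successive segments, we obtain an edge with letter $a_2$ that encloses only the middle $a_1$. This edge must enclose an $a_3$.

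(iii) By reversal, we may assume that $a_1\in S_0\cap S_1$. The first $a_1$ lies in the first layer, so no neighbour precedes it. As in (ii), an $a_2$ occurs before the second $a_1$. Hence the first $a_2$ is preceded by exactly one $a_1$. If $n=2$, then $a_2$ has no other neighbour, and Lemma \ref{test}(i) gives $w\equiv a_1a_2v$. This contradicts rigidity.
\end{proof}

\begin{proposition}\label{trees}
The graphs $D_n$, $E_n$ and $\widetilde E_6$ have property R.
\end{proposition}

\begin{proof}
Suppose not, and keep the notation above. The sets $S_0$ and $S_1$ each contain at least two of the three neighbours of $c$, so they meet. By Lemma \ref{arms}(iii), some arm has length at least $3$. This already excludes $\widetilde E_6$. We are left with a long arm $a_1,\dots,a_r$, an arm of length at most $2$ starting at $b_1$, and an arm with the single vertex $d_1$. The same argument shows that $a_1\in S_0$, and likewise $a_1\in S_m$.

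We claim that $a_1$ lies in every $S_i$. Otherwise $S_i=\{b_1,d_1\}$ for some $0<i<m$. By Lemma \ref{arms}(ii), neither $S_{i-1}$ nor $S_{i+1}$ contains $d_1$, so both contain $b_1$. Then $b_1$ lies in three successive sets, contrary to Lemma \ref{arms}(ii).

Now erase from $w$ the letters of the two short arms, and replace each $a_j$ with $j\ge1$ by $a_ja_{-j}$. This gives a nontrivial word $w'$ on the path
\[
a_{-r},\ \dots,\ a_{-1},\ c,\ a_1,\ \dots,\ a_r.
\]
On each half of this path, with $c$ included, $w'$ spells a copy of the subword of $w$ on $c,a_1,\dots,a_r$. So an edge of $w'$ with letter other than $c$ has a boundary of the same size as in $w$. By the claim, an edge with letter $c$ encloses both $a_1$ and $a_{-1}$. Hence $w'$ has P2.

Suppose that $w'\equiv stv$ with $s\sim t$. Neither $s$ nor $t$ is $c$, because both $a_1$ and $a_{-1}$ precede the first $c$. So $s$, $t$ and all their neighbours lie in one half of the path, and Lemma \ref{test}(i) gives a left reduction of $w$. This is impossible, and right reductions of $w'$ are excluded in the same way. Thus $w'$ is a rigid word on a path, contrary to Lemma \ref{layer}.
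\end{proof}

The substitution $a_j\mapsto a_ja_{-j}$ is borrowed from the classical embedding of a Coxeter group of type $B$ in one of type $A$. In a similar spirit, \cite{BCS} uses a map between types $\widetilde B$ and $\widetilde D$ to transfer a classification of irreducible elements.

\subsection{Forked walks}

A walk in $\Gamma$ is \emph{non-backtracking} if it has no three successive vertices of the form $s,t,s$.

\begin{definition}
A \emph{forked walk} is a word $(x_1x_2)\,g_1\cdots g_n\,(y_1y_2)$ with $n\ge1$, such that $x_1x_2$ and $y_1y_2$ are trivial words and each of the four sequences $x_i,g_1,\dots,g_n,y_j$ is a non-backtracking walk.
\end{definition}

Five of the words in \cite[\S3.3]{G2} have this form.

\begin{lemma}\label{fork}
Every forked walk is rigid.
\end{lemma}

\begin{proof}
The ends of an edge lie on one of the four walks, at least three steps apart. The successor of the first end and the predecessor of the second are therefore distinct elements of the boundary. So the word has P2. Its first two layers are $\{x_1,x_2\}$ and $\{g_1\}$, so it has no left reduction by Lemma \ref{test}(ii). The same applies to its reverse.
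\end{proof}

\begin{lemma}\label{shape}
A finite connected graph with property R is a complete graph, a path, an odd cycle, or some $\Gamma(p,q,r)$.
\end{lemma}

\begin{proof}
If all degrees are at most $2$, then $\Gamma$ is a path or a cycle. An even cycle $g_1,\dots,g_{2n}$ is excluded by the rigid word $(g_1g_3\cdots g_{2n-1})(g_2g_4\cdots g_{2n})$. So assume that $\Gamma$ is not complete and has a vertex $e$ of degree at least $3$.

There is a vertex $c$ with three distinct neighbours $x,y,z$ such that $x\not\sim y$. Indeed, we can take $c=e$ unless $e$ and its neighbours form a clique $K$. In that case $K\ne\Gamma$, so some $c\in K\setminus\{e\}$ has a neighbour $x\notin K$. We then take $y=e$ and any $z\in K\setminus\{c,e\}$.

By Lemma \ref{fork}, $\Gamma$ has no forked walk. If $z$ were a neighbour of both $x$ and $y$, then $(xy)\,cz\,(xy)$ would be one. If $z$ were a neighbour of just one of them, say $y$, then $(xy)\,czyc\,(xz)$ would be one. So no two of $x,y,z$ are neighbours.

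If $\Gamma$ contains a cycle, go from $c$ to the cycle by a shortest path, travel once round the cycle, and return along the path. This walk is non-backtracking. At each end, two of $x,y,z$ differ from the adjoining vertex of the walk, so it extends to a forked walk. Hence $\Gamma$ is a tree. In a tree, a vertex of degree at least $4$ gives a forked walk with $n=1$, and the path between two vertices of degree $3$ extends to a forked walk. So $\Gamma$ has just one branch point, of degree $3$.
\end{proof}

\subsection{Two exceptional trees}

The words in the next proof are those of \cite[Lemmas 3.4.4 and 3.4.5]{G2}.

\begin{lemma}\label{exc}
Neither $\Gamma(1,3,3)$ nor $\Gamma(2,2,3)$ has property R.
\end{lemma}

\begin{proof}
Denote the vertices of the arms of lengths $p$, $q$ and $r$ by $d_j$, $b_j$ and $a_j$ respectively, numbered outwards. On the two graphs, consider the respective words
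\begin{gather*}
(a_3a_1d_1)(a_2c)(a_1b_1)(cb_2)(d_1b_1b_3),\\
(a_3a_1d_1)(a_2c)(a_1b_1)(cb_2)(b_1d_1)(cd_2)(a_1d_1)(a_2c)(a_3a_1b_1).
\end{gather*}
In each word, every edge has a boundary of size $2$. The brackets are the layers, whichever end we read from. Each letter in the second bracket from either end has two neighbours in the end bracket. By Lemma \ref{test}(ii), both words are rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemma \ref{sub}, we may assume that $\Gamma$ is connected. The listed graphs have property R by \S3.2. For the converse, Lemma \ref{shape} leaves only the trees $\Gamma(p,q,r)$ to consider. By Lemmas \ref{sub} and \ref{exc}, property R forces $q\le2$, and forces $r=2$ if $p=2$. The remaining triples are $(1,1,r)$, $(1,2,r)$ and $(2,2,2)$, which give $D_n$, $E_n$ and $\widetilde E_6$.
\end{proof}

\section{Concluding remarks}

The sets $S_i$ show why the list stops where it does. The proof of Proposition \ref{trees} needs one arm to meet every segment, and each word of Lemma \ref{exc} avoids this in its own way. On $\Gamma(1,3,3)$ the sequence is
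\[
\{a_1,d_1\},\ \{a_1,b_1\},\ \{b_1,d_1\},
\]
so the two ends of the word use different long arms. On $\Gamma(2,2,3)$ it is
\[
\{a_1,d_1\},\ \{a_1,b_1\},\ \{b_1,d_1\},\ \{a_1,d_1\},\ \{a_1,b_1\}.
\]
Here both ends use the same arm, but the other two arms are just long enough for it to be absent from the middle segment.

\end{document}
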